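\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,geometry,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\oeta}{\overline{\eta}}
\newcommand{\W}{\mathcal W_2}
\newcommand{\Pd}{\mathcal P_2(\R^d)}
\newcommand{\F}{\mathcal F}
\newcommand{\FA}{\mathcal F_{\mathcal A}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}{Assumption}

\title{A short proof of local convergence rates for Wasserstein gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Monmarch\'e and Reygner proved that a non-linear log-Sobolev inequality,
assumed only near a stationary solution of a McKean-Vlasov equation, gives
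exponential convergence from every initial condition in an explicit
Wasserstein ball. We give a shorter proof. It rests on one inequality, by
which the initial squared distance to the stationary solution dominates a
convex combination of the current squared distance and the rescaled free
energy. Together with {\L}ojasiewicz's length estimate, this confines the
trajectory, identifies its limit and gives the rates. No stochastic coupling,
log-Harnack inequality or invariance principle is used. The uniform
log-Sobolev inequality for the local equilibria is no longer needed, and the
radius and the prefactors are improved.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

This note concerns the McKean-Vlasov equation
\begin{equation}\label{eq:MV}
\partial_t\rho_t=\sigma^2\Delta\rho_t+\na\cdot\left(\rho_t\na E_{\rho_t}\right)
\end{equation}
on $\R^d$. It is the gradient flow, for the Wasserstein distance $\W$, of a
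free energy $\F(\rho)=\E(\rho)+\sigma^2\int\rho\ln\rho$, where $E_\rho$ is the
linear derivative of $\E$ at $\rho$. The model case is the granular media
equation in a double well with attractive interaction. At low temperature it
has several stationary solutions, so that none of them attracts every
trajectory.

The main theorem of Monmarch\'e and Reygner \cite[Theorem 8]{MR} deals with
this situation. It assumes that, in a ball of radius $\delta$ around a
stationary solution $\rho_*$, the excess free energy is at most $\oeta$ times
its dissipation. It concludes that solutions started in a smaller ball converge
exponentially fast. The difficulty is that every Wasserstein ball contains
measures with infinite free energy.

We reprove this theorem in a stronger form. For instance, suppose that $\rho_*$
is the only stationary solution in the ball, and let $\kappa$ be the constant
\eqref{eq:kappa} below, which bounds the lack of convexity of $\F$. Then
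\[
\W(\rho_0,\rho_*)<\frac{\delta}{1+\sqrt{2\kappa\oeta}}
\quad\Longrightarrow\quad
\W^2(\rho_t,\rho_*)\leqslant 2(1+\kappa\oeta)\,e^{-t/\oeta}\,\W^2(\rho_0,\rho_*)\,.
\]

\subsection{The argument in finite dimension}

Let $\dot x_t=-\na f(x_t)$ with $\na^2f\geqslant-\kappa I_d$, and suppose that
$f(x_*)=0$ and $0\leqslant f\leqslant\oeta|\na f|^2$ near $x_*$. While it stays
in this neighborhood, the trajectory travels after time $t$ a length at most
$2\sqrt{\oeta f(x_t)}$. One usually concludes by noting that $f(x_0)$ is small
when $x_0$ is close to $x_*$. This is the step that fails for measures.

It can be avoided. The bound on the Hessian gives
$\frac{\dd}{\dd t}|x_t-x_*|^2\leqslant\kappa|x_t-x_*|^2-2f(x_t)$ and, since
$f(x_t)$ is non-increasing,
\begin{equation}\label{eq:finite}
e^{-\kappa t}\,|x_t-x_*|^2+\left(1-e^{-\kappa t}\right)\frac2\kappa f(x_t)
\leqslant|x_0-x_*|^2\,.
\end{equation}
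The left hand side is a convex combination. Hence, \emph{whenever the
trajectory is farther from $x_*$ than it was initially, its energy is at most
$\frac\kappa2|x_0-x_*|^2$}. The length it has left to travel is then at most
$\sqrt{2\kappa\oeta}\,|x_0-x_*|$, so it cannot escape. If the exponential decay
of $f(x_t)$ is used in place of its monotonicity, the same computation gives
the rates. The value $f(x_0)$ plays no role.

\subsection{Passing to the Wasserstein space}

The proof in \cite{MR} first lets the flow run for a unit time. During that
time the distance is controlled by a synchronous coupling of diffusions. The
free energy at time $1$ is bounded by chaining Wang's entropy-cost inequality
\cite{Wang}, an entropy comparison from \cite{CRW}, the Otto-Villani theorem
\cite{OV} and an entropy sandwich inequality. The length estimate then confines
the trajectory, and its limit is found with the LaSalle principle of \cite{CGW}.

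We keep only the length estimate. The other ingredients are replaced by the
analogue of \eqref{eq:finite}, which we prove directly with one integration by
parts along the optimal transport map. The outside results that we use are two
textbook facts on optimal transport, stated in Section~\ref{sec:classical}.

\subsection{Contributions, related works and organization}

\begin{itemize}
\item Theorem~\ref{thm:main} gives confinement, convergence and rates. It needs
neither a log-Sobolev inequality for the local equilibria nor a curvature bound
along linear interpolations, and $\rho_*$ need not be an isolated stationary
solution.
\item Corollary~\ref{cor:MR} is \cite[Theorem 8]{MR} with its original
constants. It follows by comparing numbers.
\end{itemize}
We do not revisit the other parts of \cite{MR}, namely the proof of the local
inequality in examples, the kinetic equation and the particle systems.

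Section~\ref{sec:settings} introduces the framework,
Sections~\ref{sec:classical}--\ref{sec:length} contain the tools, and the
theorem is stated and proven in Section~\ref{sec:conclusion}.

The tools themselves are classical. Lemma~\ref{lem:tangent} is an above-tangent
inequality in the sense of \cite{McCann,OV,CMV}, and its proof follows
Cordero-Erausquin \cite{CE}. It yields the evolution variational inequality of
Ambrosio, Gigli and Savar\'e \cite{AGS}, whose integrated form (the case $a=0$
of Lemma~\ref{lem:key}) is well known, see \cite{MS}. In fact \cite{MR}
mentions \cite[Theorem 4.0.4]{AGS} as a result similar to its regularization
estimate. Lemma~\ref{lem:length} goes back to {\L}ojasiewicz \cite{Loj} and,
for measures, to \cite{OV}; it is also \cite[Lemma 4]{MR}. Its consequences in
metric spaces are studied in \cite{BB,HM,DMP}. In particular, \cite{HM} has a
qualitative result on Lyapunov stability, and \cite{DMP} a quantitative
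confinement criterion which requires a small initial energy. Evolution
variational inequalities are also used in \cite{SSMC} to prove local stability
of descent-ascent dynamics on the torus, together with local convexity and a
smoothing step. Our contribution is the way these tools are combined in
Section~\ref{sec:conclusion}, which needs no waiting time and no compactness.

\section{Local convergence rates}

\subsection{Settings, assumptions and notations}\label{sec:settings}

Let $\Pd$ be the space of probability measures with a finite second moment. It
is complete for $\W$, and $\mathcal B(\rho,r)$ denotes a closed ball. Measures
are identified with their densities. Given $\sigma^2>0$ and
$\E:\Pd\to(-\infty,\infty]$, set $\F(\rho)=\E(\rho)+\sigma^2\int\rho\ln\rho$,
with $\F(\rho)=\infty$ if $\rho$ has no density. Thus $\F(\rho)<\infty$ means
that $\E(\rho)<\infty$ and $\rho\ln\rho$ is integrable.

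The following assumptions are all among the hypotheses of
\cite[Theorem 8]{MR}, and they are in force until the end of the note.

\begin{assu}[energy]\label{assu:E}
There is a continuous map $(\rho,x)\mapsto E_\rho(x)$ on $\Pd\times\R^d$, with
$E_\rho\in\mathcal C^2(\R^d)$ and $e^{-E_\rho/\sigma^2}$ integrable, such that
the following holds. If $\E(\mu_0)$ and $\E(\mu_1)$ are finite and
$\mu_s=(1-s)\mu_0+s\mu_1$, then $\sup_{s\in[0,1]}|E_{\mu_s}|\in
L^1(\mu_0+\mu_1)$ and
\begin{equation}\label{eq:derivative}
\E(\mu_1)-\E(\mu_0)=\int_0^1\int E_{\mu_s}\,\dd(\mu_1-\mu_0)\,\dd s\,.
\end{equation}
Moreover, there are $L,\kappa_1>0$ such that, for all $\rho,\nu\in\Pd$ and
$x,y\in\R^d$,
\begin{gather}
\|\na E_\rho-\na E_\nu\|_\infty\leqslant L\W(\rho,\nu)\,,
\tag{\textbf{Lip}}\label{eq:Lip}\\
2\left(\na E_\rho(x)-\na E_\rho(y)\right)\cdot(x-y)\geqslant-\kappa_1|x-y|^2\,.
\tag{\textbf{o-s-Lip}}\label{eq:osLip}
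\end{gather}
\end{assu}

These two constants will only appear through
\begin{equation}\label{eq:kappa}
\kappa=\frac{\kappa_1}2+\frac{4L}3\,.
\end{equation}
The local equilibrium $\Gamma(\rho)$ is the probability density proportional to
$e^{-E_\rho/\sigma^2}$, and the set of critical points is
$\mathcal K=\{\rho\in\Pd:\ \F(\rho)<\infty,\ \rho=\Gamma(\rho)\}$. Write
$\mathcal H(\cdot|\cdot)$ and $\mathcal I(\cdot|\cdot)$ for the relative
entropy and Fisher information, and set
\[
u_\rho=\sigma^2\ln\rho+E_\rho\,,\qquad
\D(\rho)=\sigma^4\,\mathcal I(\rho|\Gamma(\rho))=\int|\na u_\rho|^2\,\dd\rho\,.
\]
For a positive continuous density, $\D(\rho)<\infty$ implies $\rho\in
W^{1,1}_{\mathrm{loc}}$, and $\D(\rho)=0$ if and only if $\rho=\Gamma(\rho)$.

\begin{assu}[flow]\label{assu:flow}
From every $\rho_0\in\Pd$, \eqref{eq:MV} has a unique solution, which is
$\W$-continuous on $[0,\infty)$. For $t>0$, $\rho_t$ has a positive continuous
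density and $\F(\rho_t)<\infty$. The function $t\mapsto\F(\rho_t)$ is
non-increasing on $(0,\infty)$, with derivative $-\D(\rho_t)$ almost everywhere.
\end{assu}

\begin{assu}[local non-linear log-Sobolev inequality]\label{assu:LSI}
There are $\mathcal A\subset\Pd$, $\rho_*\in\mathcal K$ and $\delta,\oeta>0$
such that $\mathcal B(\rho_*,\delta)\subset\mathcal A$ and
\begin{equation}
\forall\rho\in\mathcal A\,,\qquad
\FA(\rho):=\F(\rho)-\inf_{\mathcal A}\F\leqslant\oeta\,\D(\rho)\,.
\tag{\textbf{NL-LSI}}\label{eq:NLLSI}
\end{equation}
\end{assu}

We use the notation $\FA$ on the whole of $\Pd$. It is non-negative on
$\mathcal A$, and $\FA(\rho_*)=0$ because $\D(\rho_*)=0$.

\subsection{Two facts from optimal transport}\label{sec:classical}

The first is due to Brenier and McCann, see
\cite[Theorems 2.12 and 4.8]{Villani}.

\begin{prop}\label{prop:Brenier}
Let $\rho,\nu\in\Pd$ have densities, with $\rho>0$. There is a convex function
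$\varphi:\R^d\to\R$ such that $\na\varphi$ is an optimal map from $\rho$ to
$\nu$, and $\rho=\nu(\na\varphi)\det\na^2\varphi$ almost everywhere. Here
$\na^2\varphi$ is the absolutely continuous part of the distributional Hessian
of $\varphi$, which is a non-negative matrix-valued measure.
\end{prop}

The second is \cite[Theorem 8.3.1, Theorem 8.4.7 and Remark 8.4.8]{AGS}.

\begin{prop}\label{prop:AGS}
Let $(\rho_t)_{t>0}$ be a continuous curve in $\Pd$ which solves
$\partial_t\rho_t+\na\cdot(\rho_tv_t)=0$ in the sense of distributions, with
$t\mapsto\|v_t\|_{L^2(\rho_t)}$ locally integrable. Then
$\W(\rho_s,\rho_t)\leqslant\int_s^t\|v_r\|_{L^2(\rho_r)}\dd r$ for $0<s<t$.
Moreover, for each $\nu\in\Pd$, the locally absolutely continuous function
$t\mapsto\W^2(\rho_t,\nu)$ has almost everywhere the derivative
$2\int(x-y)\cdot v_t(x)\,\gamma_t(\dd x,\dd y)$, where $\gamma_t$ is any
optimal coupling of $\rho_t$ and $\nu$.
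\end{prop}

This applies to \eqref{eq:MV} with $v_t=-\na u_{\rho_t}$. Indeed
$\|v_t\|_{L^2(\rho_t)}^2=\D(\rho_t)$ is locally integrable, being the
derivative of a monotone function.

\subsection{The key inequality}\label{sec:key}

For $\rho,\nu$ with finite free energy, let
$R(\rho,\nu)=\E(\nu)-\E(\rho)-\int E_\rho\,\dd(\nu-\rho)$. Then
\begin{equation}\label{eq:expansion}
\F(\nu)-\F(\rho)=\int\left(\sigma^2\ln\nu+E_\rho\right)\dd\nu
-\int u_\rho\,\dd\rho+R(\rho,\nu)\,,
\end{equation}
with all integrals absolutely convergent. Put $\mu_s=(1-s)\rho+s\nu$. Moving
only a fraction $s$ of the mass shows that
$\W(\mu_s,\rho)\leqslant\sqrt s\,\W(\rho,\nu)$. By \eqref{eq:Lip}, the function
$E_{\mu_s}-E_\rho$ is thus $L\sqrt s\,\W(\rho,\nu)$-Lipschitz, and
\eqref{eq:derivative} gives
\begin{equation}\label{eq:remainder}
|R(\rho,\nu)|=\left|\int_0^1\int(E_{\mu_s}-E_\rho)\,\dd(\nu-\rho)\,\dd s\right|
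\leqslant\frac{2L}3\,\W^2(\rho,\nu)\,.
\end{equation}

\begin{lem}\label{lem:tangent}
Let $\rho,\nu$ have finite free energy, with $\rho$ positive and continuous and
$\D(\rho)<\infty$. With $\varphi$ as in Proposition~\ref{prop:Brenier} and
$\xi(x)=\na\varphi(x)-x$,
\[
\int\na u_\rho\cdot\xi\,\dd\rho\leqslant\F(\nu)-\F(\rho)
+\frac\kappa2\,\W^2(\rho,\nu)\,.
\]
\end{lem}

\begin{proof}
Write $\operatorname{div}\xi=\operatorname{tr}\na^2\varphi-d$, so that
$\ln\det\na^2\varphi\leqslant\operatorname{div}\xi$. By \eqref{eq:osLip},
$E_\rho+\frac{\kappa_1}4|\cdot|^2$ is convex. Proposition~\ref{prop:Brenier}
then gives, almost everywhere,
\begin{equation}\label{eq:pointwise}
G:=\left(\sigma^2\ln\nu+E_\rho\right)\circ\na\varphi-u_\rho
\geqslant-\sigma^2\operatorname{div}\xi+\na E_\rho\cdot\xi
-\frac{\kappa_1}4|\xi|^2\,.
\end{equation}
The singular part of the distributional divergence of $\xi$ is non-negative.
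Hence $-\int g\operatorname{div}\xi\geqslant\int\na g\cdot\xi$ for smooth
compactly supported $g\geqslant0$. Since $\xi$ is locally bounded and
$\operatorname{div}\xi$ is locally integrable, this extends by mollification to
continuous compactly supported $g\geqslant0$ in $W^{1,1}$.

Take $g=\chi_n\rho$, where $\chi_n=\chi(\cdot/n)$ and $\chi$ is a smooth
compactly supported function with values in $[0,1]$ and $\chi(0)=1$.
Integrating \eqref{eq:pointwise} against $g$,
\[
\int\chi_nG\,\dd\rho\geqslant\int\chi_n\na u_\rho\cdot\xi\,\dd\rho
+\sigma^2\int\na\chi_n\cdot\xi\,\dd\rho-\frac{\kappa_1}4\,\W^2(\rho,\nu)\,.
\]
We can let $n\to\infty$, because $G\in L^1(\rho)$, $\xi,\na u_\rho\in
L^2(\rho)$ and $\|\na\chi_n\|_\infty\to0$. By \eqref{eq:expansion}, the left
hand side tends to $\F(\nu)-\F(\rho)-R(\rho,\nu)$, and \eqref{eq:remainder}
concludes.
\end{proof}

Here is the analogue of \eqref{eq:finite}.

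\begin{lem}\label{lem:key}
Let $(\rho_t)_{t\geqslant0}$ solve \eqref{eq:MV}, let $\F(\nu)<\infty$, and set
$w_t=\W(\rho_t,\nu)$ and $f_t=\F(\rho_t)-\F(\nu)$. Let $a\geqslant0$ be such
that $t\mapsto e^{at}f_t$ is non-increasing on $(0,\infty)$; the value $a=0$ is
always allowed. Then, for all $t>0$,
\begin{equation}\label{eq:key}
p\,w_t^2+(1-p)\,\frac{2f_t}{\kappa+a}\leqslant e^{-at}w_0^2\,,
\qquad\text{where }p=e^{-(\kappa+a)t}\,.
\end{equation}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:AGS} and Lemma~\ref{lem:tangent},
$\frac{\dd}{\dd s}w_s^2\leqslant\kappa w_s^2-2f_s$ for almost every $s>0$.
Thus, for almost every $s\in(0,t)$,
\[
\frac{\dd}{\dd s}\left(e^{-\kappa s}w_s^2\right)\leqslant-2e^{-\kappa s}f_s
\leqslant-2e^{-(\kappa+a)s}\,e^{at}f_t\,.
\]
Integrate over $[\varepsilon,t]$, let $\varepsilon\to0$ and multiply by
$e^{-at}$.
\end{proof}

The choice $\nu=\rho_0$, $a=0$ shows in particular that
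$\F(\rho_t)\leqslant\F(\rho_0)$, which is trivial if $\F(\rho_0)=\infty$.

\subsection{The length estimate}\label{sec:length}

\begin{lem}\label{lem:length}
Let $0\leqslant s\leqslant t$. If a solution of \eqref{eq:MV} stays in
$\mathcal A$ during $[s,t]$, then
\[
\FA(\rho_t)\leqslant e^{-(t-s)/\oeta}\FA(\rho_s)\,,\qquad
\W^2(\rho_s,\rho_t)\leqslant4\oeta\,\FA(\rho_s)\,.
\]
\end{lem}

\begin{proof}
Suppose that $s>0$ and set $f_r=\FA(\rho_r)\geqslant0$. Almost everywhere on
$\{f>0\}$, \eqref{eq:NLLSI} gives
\[
(\ln f)'=-\frac{\D}{f}\leqslant-\frac1\oeta\,,\qquad
\left(2\sqrt{\oeta f}\right)'=-\frac{\sqrt{\oeta}\,\D}{\sqrt f}
\leqslant-\sqrt{\D}\,.
\]
If $f$ reaches $0$, it stays there and $\D=0$ almost everywhere afterwards. Now
integrate, using that $h(t)-h(s)\leqslant\int_s^th'$ for non-increasing $h$,
and that $\W(\rho_s,\rho_t)\leqslant\int_s^t\sqrt{\D}$ by
Proposition~\ref{prop:AGS}. The case $s=0$ follows by letting $s\to0$, since
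$\F(\rho_s)\leqslant\F(\rho_0)$.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

Among the hypotheses of \cite{MR} is the following condition, for all
$\mu_0,\mu_1\in\Pd$ and $s\in[0,1]$:
\begin{equation}\label{eq:curv}
\E\left((1-s)\mu_0+s\mu_1\right)\leqslant(1-s)\E(\mu_0)+s\E(\mu_1)
+\lambda s(1-s)\W^2(\mu_0,\mu_1)\,.
\end{equation}
We only need it to recover their constant in the entropy bound.

\begin{thm}\label{thm:main}
Under Assumptions~\ref{assu:E}, \ref{assu:flow} and \ref{assu:LSI}, set
$M=1+\sqrt{2\kappa\oeta}$ and let $\W(\rho_0,\rho_*)<\delta/M$. Then:
\begin{enumerate}[label=(\roman*)]
\item For all $t\geqslant0$, $\W(\rho_t,\rho_*)\leqslant M\,\W(\rho_0,\rho_*)$.
In particular $\rho_t\in\mathcal A$ and
$\FA(\rho_t)\leqslant e^{-t/\oeta}\FA(\rho_0)$.
\item The solution converges to some
$\rho_\infty\in\mathcal K\cap\mathcal B(\rho_*,\delta)$ with
$\FA(\rho_\infty)=0$, and
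$\W^2(\rho_t,\rho_\infty)\leqslant4\oeta\,\FA(\rho_t)$ for all $t\geqslant0$.
\item For all $t>0$,
\begin{align*}
\W^2(\rho_t,\rho_\infty)&\leqslant
2(1+\kappa\oeta)\,e^{-t/\oeta}\,\W^2(\rho_0,\rho_\infty)\,,\\
\FA(\rho_t)&\leqslant\frac12\left(\frac1t+\kappa+\frac1\oeta\right)
e^{-t/\oeta}\,\W^2(\rho_0,\rho_\infty)\,.
\end{align*}
\item For all $t\geqslant0$,
$\sigma^2\mathcal H(\rho_t|\rho_\infty)\leqslant\FA(\rho_t)
+\lambda\W^2(\rho_t,\rho_\infty)$. This holds with $\lambda=2L/3$, and also
with any $\lambda$ for which \eqref{eq:curv} is satisfied.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1: confinement.} Set $w_t=\W(\rho_t,\rho_*)$, and let $t$ be such
that $w\leqslant\delta$ on $[0,t]$. We claim that $w_t\leqslant Mw_0$. We may
suppose that $w_t>w_0$. Let $s<t$ be the last time in $[0,t]$ at which
$w_s\leqslant w_0$. For $r\in(s,t)$ we have $w_r>w_0$, so that \eqref{eq:key},
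with $\nu=\rho_*$ and $a=0$, forces $\FA(\rho_r)\leqslant\kappa w_0^2/2$. By
Lemma~\ref{lem:length},
\[
w_t\leqslant w_r+\W(\rho_r,\rho_t)\leqslant w_r+\sqrt{2\kappa\oeta}\,w_0\,,
\]
and the claim follows as $r\downarrow s$. Since $Mw_0<\delta$, there is no
first time at which $w$ reaches $\delta$. With Lemma~\ref{lem:length}, this
proves (i).

\medskip\noindent\textbf{Step 2: the limit.} By Lemma~\ref{lem:length},
$\FA(\rho_s)\leqslant e^{-(s-1)/\oeta}\FA(\rho_1)\to0$ as $s\to\infty$, and
$\W^2(\rho_s,\rho_t)\leqslant4\oeta\FA(\rho_s)$ for $t\geqslant s$. By
completeness, $\rho_t$ has a limit $\rho_\infty$, which satisfies the
inequality in (ii) and $\W(\rho_\infty,\rho_*)\leqslant Mw_0<\delta$.

Let $(\mu_t)_{t\geqslant0}$ be the solution started from $\rho_\infty$. Apply
\eqref{eq:key} to it, with $\nu=\rho_s$ and $a=0$, and let $s\to\infty$:
\[
e^{-\kappa t}\,\W^2(\mu_t,\rho_\infty)
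+\left(1-e^{-\kappa t}\right)\frac2\kappa\,\FA(\mu_t)\leqslant0\,.
\]
For small $t>0$ we have $\mu_t\in\mathcal A$, so both terms vanish:
$\mu_t=\rho_\infty$ and $\FA(\rho_\infty)=0$. By Assumption~\ref{assu:flow},
$\rho_\infty$ then has a positive continuous density and $\D(\rho_\infty)=0$.
Hence $\rho_\infty\in\mathcal K$.

\medskip\noindent\textbf{Step 3: the rates.} By Lemma~\ref{lem:length}, we can
use \eqref{eq:key} with $\nu=\rho_\infty$ and $a=1/\oeta$. By (ii), its left
hand side is at least
\[
\left(p+\frac{1-p}{2(1+\kappa\oeta)}\right)\W^2(\rho_t,\rho_\infty)
\geqslant\frac{\W^2(\rho_t,\rho_\infty)}{2(1+\kappa\oeta)}\,,
\]
which gives the first bound in (iii). For the second one, drop the first term
of \eqref{eq:key} and use $x/(1-e^{-x})\leqslant1+x$ with $x=(\kappa+a)t$.

\medskip\noindent\textbf{Step 4: the relative entropy.} We may suppose that
$\F(\rho_t)<\infty$. Since $u_{\rho_\infty}$ is constant, \eqref{eq:expansion}
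reads
\[
\FA(\rho_t)=\sigma^2\mathcal H(\rho_t|\rho_\infty)+R(\rho_\infty,\rho_t)\,,
\]
and \eqref{eq:remainder} gives (iv) with $\lambda=2L/3$. Under
\eqref{eq:curv} we argue as in \cite[Lemma 3]{MR}. The measure
$\nu_s=(1-s)\rho_\infty+s\rho_t$ has finite energy and, by
\eqref{eq:derivative},
\[
\int_0^1\int E_{\nu_{rs}}\,\dd(\rho_t-\rho_\infty)\,\dd r
=\frac{\E(\nu_s)-\E(\rho_\infty)}s
\leqslant\E(\rho_t)-\E(\rho_\infty)+\lambda(1-s)\W^2(\rho_t,\rho_\infty)\,.
\]
As $s\to0$, dominated convergence yields
$R(\rho_\infty,\rho_t)\geqslant-\lambda\W^2(\rho_t,\rho_\infty)$.
\end{proof}

It remains to compare constants. In \cite{MR}, it is also assumed that all the
measures $\Gamma(\rho)$ satisfy a log-Sobolev inequality with a common constant
$\eta$. Below, $\eta$ can be any positive number.

\begin{cor}[{\cite[Theorem 8]{MR}}]\label{cor:MR}
Assume in addition \eqref{eq:curv} with $\lambda>0$, let $\eta>0$, and set
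\begin{gather*}
q_t=\left(1+\eta L+\frac{4\eta\lambda}{\sigma^2}+\frac{L^2\eta^2}2\right)
\left(\frac{\kappa_1}{1-e^{-\kappa_1t}}+2tL^2e^{(2\kappa_1+4L)t}\right),
\qquad q_0=\infty\,,\\
\delta'=\frac{\delta}{2\left(2\sqrt{\oeta q_1}+e^{\kappa_1/2+L}\right)}\,,
\qquad C=e^{1/\oeta}\max\left(4\oeta q_1,e^{\kappa_1+2L}\right).
\end{gather*}
If $\rho_0\in\mathcal B(\rho_*,\delta')$, then $\rho_t\in\mathcal A$ and
$\FA(\rho_t)\leqslant e^{-t/\oeta}\FA(\rho_0)$ for all $t\geqslant0$. If
moreover $\mathcal B(\rho_*,\delta)\cap\mathcal K=\{\rho_*\}$, then
$\W^2(\rho_0,\rho_*)\leqslant4\oeta\,\FA(\rho_0)$ and, for all $t\geqslant0$,
\begin{align*}
\W^2(\rho_t,\rho_*)&\leqslant Ce^{-t/\oeta}\,\W^2(\rho_0,\rho_*)\,,\\
\FA(\rho_t)&\leqslant e^{-t/\oeta}\min\left(\FA(\rho_0),\
q_{\min(t,1)}\,e^{1/\oeta}\,\W^2(\rho_0,\rho_*)\right),\\
\sigma^2\mathcal H(\rho_t|\rho_*)&\leqslant\FA(\rho_t)
+\lambda\W^2(\rho_t,\rho_*)\,.
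\end{align*}
\end{cor}

\begin{proof}
Since $x/(1-e^{-x})\geqslant1+x/2$ for $x>0$, and
$\frac1{2t}+2tL^2\geqslant2L$, we have
\[
q_t\geqslant\frac1t+\frac{\kappa_1}2+2tL^2\geqslant\frac1{2t}+\kappa\,.
\]
Consequently $M\leqslant1+\sqrt{2\oeta q_1}<\delta/\delta'$, and
Theorem~\ref{thm:main} applies. The same bound gives, for $t>0$,
\begin{gather*}
2(1+\kappa\oeta)\leqslant4\oeta q_1\left(1+\frac1\oeta\right)\leqslant C\,,\\
\frac12\left(\frac1t+\kappa+\frac1\oeta\right)
\leqslant q_{\min(t,1)}\left(1+\frac1\oeta\right)
\leqslant q_{\min(t,1)}\,e^{1/\oeta}\,.
\end{gather*}
If $\rho_*$ is the only critical point in the ball, then $\rho_\infty=\rho_*$,
and all the inequalities follow from (i)--(iv).
\end{proof}

\end{document}
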